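\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$L^p$-approximation of the integrated density of states]{A variational proof of the $L^p$-approximation of the integrated density of states for Schr\"odinger operators with finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider magnetic Schr\"odinger operators on $\RR^d$ whose potentials are assembled from finitely many prototypes according to a colouring of $\ZZ^d$. Gruber, Lenz and Veseli\'c showed that, if pattern frequencies exist, the normalised eigenvalue counting functions converge locally in $L^p$ for all $p<\infty$. We give a short proof of this theorem, including its error estimate. Beyond the diamagnetic inequality, the proof needs only the product rule, the min-max principle and linear algebra. The resulting constants grow polynomially in the energy.
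\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) of a Schr\"odinger operator counts the states per unit volume below a given energy. It arises as a limit of normalised eigenvalue counting functions on large domains, and one wants to know the topology in which this limit is attained and the size of the error. Both depend on how strongly a counting function reacts to an additional boundary condition, that is, on the size of a spectral shift function (SSF).

\begin{itemize}
\item On a lattice, cutting a finite range operator along a surface is a perturbation of finite rank, and the convergence is uniform \cite{LMV}. See \cite{PS} for amenable groups and \cite{KSSV} for recent concentration estimates.
\item On $\RR^d$ the SSF need not be locally bounded \cite{RW,HKNSV}. For magnetic operators, independence of the IDS from boundary conditions was shown by variational methods in \cite{DIM}, and an $L^1$-bound of surface order is given in \cite{Nak}. For random couplings with a density, the expected SSF obeys pointwise bounds \cite{Geb}.
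\item For potentials built from finitely many prototypes, which includes Bernoulli models, Gruber, Lenz and Veseli\'c \cite[Theorem~2]{GLV} proved local $L^p$-convergence for every finite $p$, with an error estimate.
\end{itemize}

The proof in \cite{GLV}, the only one of this estimate known to us, adds Dirichlet conditions one facet at a time. For each facet it bounds the singular values of a difference of semigroups by adapting a path integral argument from \cite{HKNSV}. That argument rests on the Feynman--Kac--It\^o formula, Khasminskii's lemma and exit time estimates. The invariance principle and the Hundertmark--Simon inequality \cite{HS} then give a bound on the SSF, and a Banach space-valued ergodic theorem finishes the proof.

We use none of these tools. We impose all Dirichlet conditions at once, on an arbitrary set $\Gamma$, and work in the finite-dimensional space $\cE$ of states below a fixed energy. Two observations suffice. First, with $\phi=1/\cosh\dist(\cdot,\Gamma)$, the Dirichlet condition raises the low eigenvalues by no more than a constant multiple of the potential $\phi^2$ does. Second, if $u$ is an eigenvector of the compression of $\phi^2$ to $\cE$, then $\phi u$ again has low energy. The eigenvalues of this compression can therefore be counted by a Weyl-type bound.

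Several ingredients are borrowed. The identity \eqref{e:loc} underlies the IMS formula \cite{CFKS} and Agmon's estimates \cite{Ag}. Lemma~\ref{l:count} is a variant of the heat trace argument in \cite[Lemma~5]{HKNSV}. Doubly orthogonal bases go back to Slepian and Pollak \cite{SP}, and Colding and Minicozzi \cite{CM} combined them with energy inequalities to count harmonic functions. Bounding an SSF in $L^p$ by rank-one steps is an idea of Combes, Hislop and Nakamura \cite{CHN}. The averaging over shifted grids in Section~\ref{s:add} is that of Lenz, M\"uller and Veseli\'c \cite{LMV}. We prove each of these steps in the form needed. Our contribution is the proof of Lemma~\ref{l:weight} and Theorem~\ref{t:ssf} from the two observations above.

Section~\ref{s:model} contains the model and the main theorem. The SSF is estimated in Section~\ref{s:ssf}, and the theorem is deduced in Section~\ref{s:add}. The last section records the consequence for random colourings.

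\section{Model and results}\label{s:model}

Let $W_0=[0,1]^d$. Fix a finite set $\cA$ of pairs $(a,v)$ of functions supported in $W_0$, where $a\in L^2(\RR^d;\RR^d)$ and $v$ is real, with $v_+\in L^1$ and $v_-$ in the Kato class. A \emph{colouring} is a map $\cC\colon\ZZ^d\to\cA$, $k\mapsto(a_k,v_k)$. It determines the potentials
\[
A=\sum_{k\in\ZZ^d}a_k(\cdot-k),\qquad V=\sum_{k\in\ZZ^d}v_k(\cdot-k)
\]
and the quadratic forms
\[
h_0[u]=\|(-i\nabla-A)u\|^2,\qquad h[u]=h_0[u]+\int V|u|^2 .
\]
Norms without a subscript are $L^2$-norms. Let $H_0$ be the operator associated with the closure of $h_0$ on $C_c^\infty(\RR^d)$. We use the diamagnetic inequality, valid for all $A\in L^2_{\mathrm{loc}}$, in its two standard forms \cite[Theorem~7.21]{LL}, \cite{Si}:
\begin{equation}\label{e:dia}
\big\|\nabla|u|\big\|^2\le h_0[u],\qquad |e^{-tH_0}f|\le e^{t\Delta}|f|\quad\text{a.e.}
\end{equation}
Here $u$ is in the form domain of $H_0$, $f\in L^2(\RR^d)$ and $t>0$. Since $V_-$ is in the Kato class, it is form bounded with respect to $-\Delta$ with relative bound zero \cite[Chapter~1]{CFKS}. So there is $C_0\ge0$ with
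\begin{equation}\label{e:C0}
\int V_-|u|^2\le\tfrac12\|\nabla u\|^2+C_0\|u\|^2\qquad(u\in H^1(\RR^d)).
\end{equation}
The Kato class bounds on $V_-$ enter our estimates only through $C_0$.

For open $\cU\subset\RR^d$ let $\cD(\cU)$ be the closure of $C_c^\infty(\cU)$ in the form norm $(h_0[u]+\int(1+V_+)|u|^2)^{1/2}$. Functions are extended by zero outside $\cU$. By \eqref{e:dia} and \eqref{e:C0}, $h$ is closed and bounded below on $\cD(\cU)$. It defines the Dirichlet operator $H^\cU$ in $L^2(\cU)$. We write $N(\lambda,B)$ for the number of eigenvalues $\le\lambda$ of an operator $B$, with multiplicity. For finite $Q\subset\ZZ^d$ we put $N(\lambda,Q)=N(\lambda,H^\cU)$, where $\cU$ is the interior of $W_Q=Q+W_0$.

For $M\in\NN$ let $C_M=\{0,\dots,M-1\}^d$, and let $\cP(C_M)$ be the set of \emph{patterns} $P\colon C_M\to\cA$. For finite $U\subset\ZZ^d$ set
\begin{align*}
\sharp_P(\cC|_U)&=\sharp\{x\in\ZZ^d : x+C_M\subset U,\ \cC(x+\cdot)|_{C_M}=P\},\\
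\partial^MU&=\{x\in\ZZ^d:\dist(x,U)\le M,\ \dist(x,\ZZ^d\setminus U)\le M\},
\end{align*}
with lattice distances taken in the maximum norm. Finite non-empty sets $U_j$ form a \emph{van Hove sequence} if $\sharp\partial^MU_j/\sharp U_j\to0$ for each $M$. The \emph{frequency} of $P$ along $(U_j)$ is $\nu_P=\lim_j\sharp_P(\cC|_{U_j})/\sharp U_j$, provided the limit exists. Constants denoted by $c_d$ depend only on $d$ and may change from line to line.

\begin{thm}\label{t:main}
Let $\cC$ be a colouring and $(U_j)$ a van Hove sequence along which all patterns in $\bigcup_M\cP(C_M)$ have a frequency. Put $N_j=N(\cdot,U_j)/\sharp U_j$. There is a function $N$ on $\RR$, depending on $(U_j)$ only through the frequencies, such that $N\in L^p(I)$ and $N_j\to N$ in $L^p(I)$ for every finite interval $I$ and every $p\in[1,\infty)$.

More precisely, let $T=\sup I$ and $E=1+\max\{T+C_0,0\}$. For all $j,M\in\NN$ we have $\|N-N_j\|_{L^p(I)}\le R_p(j,M)$, where
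\begin{multline*}
R_p(j,M)=c_d\,p^dE^{\frac d2+\frac1p}\Big(\frac1M+\frac{\sharp\partial^MU_j}{\sharp U_j}\Big)\\
+c_d\,E^{\frac d2}|I|^{\frac1p}\sum_{P\in\cP(C_M)}\Big|\frac{\sharp_P(\cC|_{U_j})}{\sharp U_j}-\nu_P\Big| .
\end{multline*}
Moreover, $\int_I|N-N_j|^p\,d\lambda\le(c_dE^{d/2})^{p-1}R_1(j,M)$.
\end{thm}

\begin{rem}
This is \cite[Theorem~2]{GLV}. Two points in the wording there need adjustment.

(a) The three-term bound is stated there for the integral and proved for the norm. Theorem~\ref{t:main} gives both versions. The printed constants omit a factor $e^{T/p}$, which occurs in the proof in \cite{GLV}, and the factor $|I|^{1/p}$. Some such factors are necessary. Indeed, take $d=p=M=1$, the single colour $(0,0)$, $U_j=C_j$ and $I=[0,T]$. Then $N(\lambda)-N_j(\lambda)$ is $1/j$ times the fractional part of $j\sqrt\lambda/\pi$. Its integral is asymptotic to $T/(2j)$ as $T\to\infty$, while the printed bound is $O(\sqrt T)$. Since $p^dE^{d/2+1/p}\le c_{p,d}\,e^{E/p}$ with $c_{p,d}$ depending only on $p$ and $d$, our estimate implies that of \cite{GLV} with these factors restored.

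(b) Independence of the van Hove sequence refers to sequences with the same frequencies. For $d=1$, $A=0$ and $V=\one_{(0,\infty)}$, intervals growing to the left and to the right give different limits. If the frequencies exist along all van Hove sequences, then they agree, as one sees by interlacing two sequences. In that case $N$ is the same for all of them.
\end{rem}

\section{Bounds on the spectral shift function of Dirichlet conditions}\label{s:ssf}

We add $C_0$ to $V$ and shift all energies accordingly. By \eqref{e:dia} and \eqref{e:C0} we then have
\[
h\ge\tfrac12h_0\ge0 .
\]
All counting functions now vanish at negative energies, so we may assume $T\ge0$ and $E=T+1$.

We need two elementary facts about a bounded real Lipschitz function $f$. Lipschitz functions with compact support in $\cU$ lie in $\cD(\cU)$, by mollification. The product rule therefore shows that multiplication by $f$ is bounded on $\cD(\cU)$ and that
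\begin{equation}\label{e:loc}
h[fu]=\operatorname{Re}h(f^2u,u)+\big\||\nabla f|u\big\|^2\qquad(u\in\cD(\cU)),
\end{equation}
where $h(\cdot,\cdot)$ is the sesquilinear form of $h$. Next, if $\cU'\subset\cU$ is open and $f\ge0$ vanishes on $\cU\setminus\cU'$, then
\begin{equation}\label{e:dom}
f\,\cD(\cU)\subset\cD(\cU').
\end{equation}
Indeed, for $u\in C_c^\infty(\cU)$ the function $(f-\varepsilon)_+u$ has compact support in $\cU'$ and tends to $fu$ in the form norm as $\varepsilon\downarrow0$. The general case follows by density.

The first lemma limits the number of low energy states that a set can hold. Put $\kappa=16(4/\pi)^{d/2}$.

\begin{lem}\label{l:count}
Let $\Sigma\subset\RR^d$ be measurable. If $w_1,\dots,w_n\in\cD(\RR^d)$ are orthonormal, with $h[w_k]\le E$ and $\|\one_\Sigma w_k\|\ge\frac12$ for all $k$, then $n\le\kappa E^{d/2}|\Sigma|$.
\end{lem}

\begin{proof}
Let $S=e^{-tH_0}$ with $t=1/(32E)$. Since $(1-e^{-s})^2\le s$ for $s\ge0$, we have $\|w_k-Sw_k\|^2\le t\,h_0[w_k]\le\frac1{16}$. Hence $\|\one_\Sigma Sw_k\|\ge\frac14$.

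By \eqref{e:dia} and the Cauchy--Schwarz inequality, $|Sf|^2\le(8\pi t)^{-d/2}\|f\|^2$ a.e. Apply this to $f=\sum_k\alpha_kw_k$, with $\alpha$ ranging over a countable dense subset of the unit sphere of $\mathbb C^n$. This gives $\sum_k|Sw_k|^2\le(8\pi t)^{-d/2}$ a.e. Integration over $\Sigma$ yields $n/16\le(4E/\pi)^{d/2}|\Sigma|$.
\end{proof}

Let $\cU$ be bounded and open, and let $\cE$ be the spectral subspace of $H^\cU$ for $(-\infty,T]$. Lemma~\ref{l:count} with $\Sigma=\cU$ shows that
\begin{equation}\label{e:weyl}
N(T,H^\cU)=\dim\cE\le\kappa E^{d/2}|\cU| .
\end{equation}
As $T$ is arbitrary, $H^\cU$ has discrete spectrum. The next lemma is the key step.

\begin{lem}\label{l:weight}
Let $\phi\colon\RR^d\to(0,1]$ be Lipschitz with $|\nabla\phi|\le\phi$ a.e. Choose an orthonormal basis $u_1,\dots,u_m$ of $\cE$ which diagonalises the form $\|\phi u\|^2$, so that $\langle\phi u_k,\phi u_l\rangle=s_k^2\delta_{kl}$ with $s_k>0$. Then
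\[
\sum_{k=1}^ms_k^q\le2^q\kappa E^{d/2}\int_\cU\phi^q\qquad\text{for all }q>0 .
\]
\end{lem}

\begin{proof}
We have $\langle\phi^2u_k,g\rangle=s_k^2\langle u_k,g\rangle$ for every $g\in\cE$. Since $\cE$ is invariant under $H^\cU$, we may take $g=H^\cU u_k$. Then \eqref{e:loc} gives
\[
h[\phi u_k]=s_k^2\langle u_k,H^\cU u_k\rangle+\big\||\nabla\phi|u_k\big\|^2\le(T+1)s_k^2 .
\]
So the functions $w_k=\phi u_k/s_k$ are orthonormal and satisfy $h[w_k]\le E$.

For $\varepsilon>0$ let $\Sigma=\{x\in\cU:\phi(x)>\varepsilon\}$. If $s_k>2\varepsilon$, then $\|\one_{\cU\setminus\Sigma}w_k\|\le\varepsilon/s_k<\frac12$, and hence $\|\one_\Sigma w_k\|\ge\frac12$. By Lemma~\ref{l:count},
\[
\sharp\{k:s_k/2>\varepsilon\}\le\kappa E^{d/2}\,|\{x\in\cU:\phi(x)>\varepsilon\}| .
\]
Multiply by $q\varepsilon^{q-1}$ and integrate over $\varepsilon>0$.
\end{proof}

\begin{thm}\label{t:ssf}
Let $\cU'\subset\cU$ be bounded open sets such that $\Gamma=\cU\setminus\cU'$ is covered by $n$ translates of $W_0$. Then for $1\le p<\infty$
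\[
\big\|N(\cdot,H^\cU)-N(\cdot,H^{\cU'})\big\|_{L^p(-\infty,T)}\le L\,n,\qquad L=c_d\,p^dE^{\frac d2+\frac1p}.
\]
\end{thm}

\begin{proof}
We may assume $\Gamma\ne\emptyset$. Let $\rho$ be the Euclidean distance to $\Gamma$, and set
\[
\chi=\tanh\rho,\qquad\phi=1/\cosh\rho .
\]
Then $\chi^2+\phi^2=1$ and $|\nabla\chi|^2+|\nabla\phi|^2=\phi^2|\nabla\rho|^2\le\phi^2$. Adding \eqref{e:loc} for $f=\chi$ and $f=\phi$ gives $h[\chi u]+h[\phi u]\le h[u]+\|\phi u\|^2$. Since $h[\phi u]\ge0$, it follows that for $\lambda\le T$ and $u\in\cD(\cU)$
\begin{equation}\label{e:ims}
h[\chi u]-\lambda\|\chi u\|^2\le h[u]+E\|\phi u\|^2-\lambda\|u\|^2 .
\end{equation}

Take $u_k$ and $s_k$ from Lemma~\ref{l:weight} and define operators on $\cE$ by
\[
B_0=H^\cU|_\cE,\qquad B_k=B_{k-1}+Es_k^2\langle u_k,\cdot\rangle u_k\quad(k=1,\dots,m).
\]
The quadratic form of $B_m$ is $h[u]+E\|\phi u\|^2$. Fix $\lambda\le T$. On the spectral subspace of $B_m$ for $(-\infty,\lambda]$, the right side of \eqref{e:ims} is non-positive. The map $u\mapsto\chi u$ is injective on this subspace, because $\chi u=0$ implies $\|\phi u\|=\|u\|$, which makes the right side at least $\|u\|^2$. The map takes values in $\cD(\cU')$ by \eqref{e:dom}. So the min-max principle and the inclusion $\cD(\cU')\subset\cD(\cU)$ give
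\[
N(\lambda,B_m)\le N(\lambda,H^{\cU'})\le N(\lambda,H^\cU)=N(\lambda,B_0).
\]

By interlacing for positive rank-one perturbations, the function $\xi_k=N(\cdot,B_{k-1})-N(\cdot,B_k)$ takes only the values $0$ and $1$. Hence
\[
\|\xi_k\|_{L^p(\RR)}^p=\int\xi_k\,d\lambda=\Tr B_k-\Tr B_{k-1}=Es_k^2 .
\]
By the triangle inequality and Lemma~\ref{l:weight} with $q=2/p$, the norm in the theorem is at most
\[
\sum_{k=1}^m\|\xi_k\|_{L^p(\RR)}=E^{1/p}\sum_{k=1}^ms_k^{2/p}\le4\kappa E^{\frac d2+\frac1p}\int_\cU\phi^{2/p}.
\]
Finally, if $\Gamma\subset\bigcup_{l=1}^n(t_l+W_0)$, then $\phi(x)\le2e^{-\rho(x)}\le2e^{\sqrt d}\max_le^{-|x-t_l|}$. Thus $\int\phi^{2/p}\le c_d\,n\int e^{-2|x|/p}\,dx\le c_d\,p^dn$.
\end{proof}

\section{Almost additivity and proof of the main theorem}\label{s:add}

We keep the energy normalisation of Section~\ref{s:ssf} and the constant $L$ of Theorem~\ref{t:ssf}.

\begin{lem}\label{l:add}
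Let $U\subset\ZZ^d$ be finite, $M\in\NN$ and $X=\{x\in\ZZ^d:x+C_M\subset U\}$. Then
\[
\Big\|N(\cdot,U)-\frac1{M^d}\sum_{x\in X}N(\cdot,x+C_M)\Big\|_{L^p(I)}\le L\Big(\frac{2d}M\,\sharp U+\sharp\partial^MU\Big).
\]
\end{lem}

\begin{proof}
For $z\in C_M$ let $X_z=X\cap(z+M\ZZ^d)$. Let $\cU$ be the interior of $W_U$, and let $\cU_z\subset\cU$ be the union of the disjoint open cubes $x+(0,M)^d$, $x\in X_z$. Then $H^{\cU_z}$ is a direct sum, so
\[
N(\cdot,H^{\cU_z})=\sum_{x\in X_z}N(\cdot,x+C_M).
\]
The set $\cU\setminus\cU_z$ is covered by those cubes $t+W_0$, $t\in U$, which are not contained in $\cU_z$. Such a $t$ lies either in none of the blocks $x+C_M$, $x\in X_z$, or in the outermost layer of one of them. So the number of these cubes is at most
\[
n_z=\sharp U-M^d\,\sharp X_z+2dM^{d-1}\,\sharp X_z .
\]
Apply Theorem~\ref{t:ssf} to $\cU_z\subset\cU$ and average over $z\in C_M$. The sets $X_z$ partition $X$, so the average of $n_z$ is $\sharp U-\sharp X+2d\,\sharp X/M$. It remains to note that $X\subset U$ and $U\setminus X\subset\partial^MU$.\footnote{If $\partial^MU$ is defined with the $\ell^1$ or the Euclidean distance, then $\sharp(U\setminus X)\le d^d\,\sharp\partial^MU$, so only $c_d$ changes in Theorem~\ref{t:main}. Indeed, let $G=C_M\cap\lceil M/d\rceil\ZZ^d$, so that $\sharp G\le d^d$. For $x\in U\setminus X$ the block $x+C_M$ contains nearest neighbours $y\in U$ and $y'\notin U$. Some point of $x+G$ has $\ell^1$ distance at most $M-1$ from $y$, and hence lies in $\partial^MU$. Thus $U\setminus X\subset\partial^MU-G$.}
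\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By translation invariance, $N(\cdot,x+C_M)$ depends only on the pattern $P=\cC(x+\cdot)|_{C_M}$. Denote it by $F_P$. Patterns that do not occur in $\cC$ have $\sharp_P(\cC|_{U_j})=\nu_P=0$ and are omitted from the sums below. The sum in Lemma~\ref{l:add} equals $\sum_P\sharp_P(\cC|_U)F_P$. By \eqref{e:weyl}, $M^{-d}\|F_P\|_{L^p(I)}\le\kappa E^{d/2}|I|^{1/p}$. Hence the function
\[
G_M=M^{-d}\sum_{P\in\cP(C_M)}\nu_PF_P
\]
satisfies
\begin{multline}\label{e:approx}
\|N_j-G_M\|_{L^p(I)}\le L\Big(\frac{2d}M+\frac{\sharp\partial^MU_j}{\sharp U_j}\Big)\\
+\kappa E^{\frac d2}|I|^{\frac1p}\sum_{P\in\cP(C_M)}\Big|\frac{\sharp_P(\cC|_{U_j})}{\sharp U_j}-\nu_P\Big| .
\end{multline}
For fixed $M$ the right side tends to $2dL/M$ as $j\to\infty$. Since $M$ is arbitrary, $(N_j)$ is a Cauchy sequence in $L^p(I)$. Its limit $N$ obeys
\begin{equation}\label{e:limit}
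\|N-G_M\|_{L^p(I)}\le 2dL/M .
\end{equation}
The limits for different $I$ and $p$ agree a.e.\ where both are defined, so they give one function on $\RR$. By \eqref{e:limit}, $N=\lim_MG_M$ depends on $(U_j)$ only through the $\nu_P$.

Adding \eqref{e:approx} and \eqref{e:limit} gives $\|N-N_j\|_{L^p(I)}\le R_p(j,M)$. Finally, \eqref{e:weyl} shows that $N_j$, and hence $N$, takes values in $[0,\kappa E^{d/2}]$ a.e.\ on $I$. Therefore $\int_I|N-N_j|^p\le(\kappa E^{d/2})^{p-1}\|N-N_j\|_{L^1(I)}$, which proves the last assertion.
\end{proof}

\section{Application to random operators}

Let $(\cC_\omega)_{\omega\in\Omega}$ be a stationary ergodic random colouring on a probability space $(\Omega,\PP)$, with counting functions $N_\omega(\cdot,Q)$. One constant $C_0$ serves for all $\omega$, since $V_-$ is dominated by the periodic Kato class function $\sum_{k\in\ZZ^d}\sum_{(a,v)\in\cA}v_-(\cdot-k)$.

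\begin{thm}
There is a non-random function $N$ such that, almost surely, $j^{-d}N_\omega(\cdot,C_j)\to N$ in $L^p(I)$ for all finite intervals $I$ and all $p\in[1,\infty)$. With $E$ as in Theorem~\ref{t:main}, for all $M\in\NN$
\[
\Big\|N-\frac1{M^d}\int_\Omega N_\omega(\cdot,C_M)\,d\PP(\omega)\Big\|_{L^p(I)}\le\frac{c_d\,p^dE^{\frac d2+\frac1p}}{M}.
\]
\end{thm}

\begin{proof}
By the pointwise ergodic theorem for cubes, almost surely each of the countably many patterns $P\in\cP(C_M)$, $M\in\NN$, has frequency $\nu_P=\PP(\cC_\omega|_{C_M}=P)$ along $(C_j)$. So Theorem~\ref{t:main} applies, and $G_M$ is the expectation of $M^{-d}N_\omega(\cdot,C_M)$. The estimate is \eqref{e:limit}, and it shows that $N$ is non-random.
\end{proof}

The identification of $N$ with the Pastur--Shubin trace formula is a separate statement, for which we refer to \cite[Section~5]{GLV}.

\begin{thebibliography}{HKNSV06}

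\bibitem[Agm82]{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[CFKS87]{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer, 1987.

\bibitem[CHN01]{CHN} J.-M. Combes, P.~D. Hislop and S.~Nakamura, \emph{The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators}, Comm. Math. Phys. \textbf{218} (2001), 113--130.

\bibitem[CM98]{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. \textbf{131} (1998), 257--298.

\bibitem[DIM01]{DIM} S.~Doi, A.~Iwatsuka and T.~Mine, \emph{The uniqueness of the integrated density of states for the Schr\"odinger operators with magnetic fields}, Math. Z. \textbf{237} (2001), 335--371.

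\bibitem[Geb18]{Geb} M.~Gebert, \emph{A lower Wegner estimate and bounds on the spectral shift function for continuum random Schr\"odinger operators}, arXiv:1807.10060.

\bibitem[GLV10]{GLV} M.~J. Gruber, D.~H. Lenz and I.~Veseli\'c, \emph{$L^p$-approximation of the integrated density of states for Schr\"odinger operators with finite local complexity}, arXiv:1004.3471.

\bibitem[HKNSV06]{HKNSV} D.~Hundertmark, R.~Killip, S.~Nakamura, P.~Stollmann and I.~Veseli\'c, \emph{Bounds on the spectral shift function and the density of states}, Comm. Math. Phys. \textbf{262} (2006), 489--503.

\bibitem[HS02]{HS} D.~Hundertmark and B.~Simon, \emph{An optimal $L^p$-bound on the Krein spectral shift function}, J. Anal. Math. \textbf{87} (2002), 199--208.

\bibitem[KSSV26]{KSSV} M.~K\"amper, C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, \emph{Quantitative concentration inequalities for the uniform approximation of the IDS}, arXiv:2602.18214.

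\bibitem[LL01]{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[LMV08]{LMV} D.~Lenz, P.~M\"uller and I.~Veseli\'c, \emph{Uniform existence of the integrated density of states for models on $\ZZ^d$}, Positivity \textbf{12} (2008), 571--589.

\bibitem[Nak01]{Nak} S.~Nakamura, \emph{A remark on the Dirichlet--Neumann decoupling and the integrated density of states}, J. Funct. Anal. \textbf{179} (2001), 136--152.

\bibitem[PS12]{PS} F.~Pogorzelski and F.~Schwarzenberger, \emph{A Banach space-valued ergodic theorem for amenable groups and applications}, arXiv:1205.3649.

\bibitem[RW02]{RW} G.~D. Raikov and S.~Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072.

\bibitem[Sim79]{Si} B.~Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator Theory \textbf{1} (1979), 37--47.

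\bibitem[SP61]{SP} D.~Slepian and H.~O. Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. \textbf{40} (1961), 43--63.

\end{thebibliography}

\end{document}
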